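\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Conway knot is minimal under ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Dunkerley's conjecture that no other knot is ribbon concordant to the Conway knot.
\end{abstract}

\maketitle

A smooth concordance in $S^3\times[0,1]$ from a knot $J$ to a knot $K$ is \emph{ribbon} if its
height function is Morse and has no local maxima. We write $J\le K$ when there is such a
concordance. Gordon \cite{Gordon} introduced this relation, and Agol \cite{Agol} proved that it is
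a partial order. A knot $K$ is \emph{minimal} if $J\le K$ forces $J=K$. Gordon asked whether every
concordance class has exactly one minimal element; for the class of the unknot, this is closely
tied to the slice--ribbon conjecture. Throughout, $\pi_K$ denotes the group of $K$.

Gordon gave the first criterion for minimality, which applies to torus knots. Later work treats
tight fibered knots, many positive knots, and various cables; see
\cite{AbeTagami, Boninger, HomPark}. Dunkerley \cite{Dunkerley} recently found further examples
using detection results in knot Floer homology, and conjectured that the Conway knot is minimal
\cite[Conjecture 7.3]{Dunkerley}. Gordon's criterion requires the commutator subgroup of $\pi_K$
to be transfinitely nilpotent, whereas for the Conway knot this subgroup is perfect. Moreover, the
conjecture is a smooth phenomenon: the Conway knot bounds a locally flat disk whose complement has
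cyclic fundamental group \cite{FQ}.

We prove the conjecture by treating the Conway knot and its mutant together:

\begin{theorem}\label{thm: main}
Let $K$ be the Conway knot or the Kinoshita--Terasaka knot. If $J\le K$, then $J$ is either $K$ or
the unknot.\footnote{The proof only uses that the exterior of the concordance is built from the
exterior of $J$ with $1$- and $2$-handles. Thus Theorem \ref{thm: main} and Corollary
\ref{cor: minimal} also hold for strongly homotopy-ribbon concordances \cite{MillerZemke}.}
\end{theorem}

The Kinoshita--Terasaka knot is ribbon, so both possibilities occur for it. Piccirillo
\cite{Piccirillo} proved that the Conway knot is not slice, and therefore:

\begin{corollary}\label{cor: minimal}
The Conway knot is minimal.
\end{corollary}

We do not address whether it is the only minimal knot in its concordance class. Theorem
\ref{thm: main} comes from the following property of the two knot groups.

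\begin{theorem}\label{thm: faithful}
Let $K$ be as in Theorem \ref{thm: main}. An irreducible representation $\pi_K\to\SU(2)$ is
faithful as soon as its character takes one transcendental value. Consequently, every proper
quotient of $\pi_K$ has only finitely many irreducible $\SU(2)$ representations up to conjugacy.
\end{theorem}

\subsection*{Applications}

Theorem \ref{thm: faithful} has two other consequences, which we record first. Kronheimer and
Mrowka \cite{KM} showed that if $J$ is nontrivial, then the group of each surgery on $J$ with slope
in $[-2,2]$ has a representation to $\SU(2)$ with non-cyclic image. As in \cite{DG}, it follows that
\begin{equation}\label{eq: KM}
\text{$\pi_J$ has infinitely many conjugacy classes of irreducible $\SU(2)$ representations.}
\end{equation}
Indeed, an irreducible representation does not kill the meridian. Given finitely many of them, none
factors through $1/n$ surgery when $n$ is large and sufficiently divisible.

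For $K$ as in Theorem \ref{thm: main}, combining \eqref{eq: KM} with Theorem \ref{thm: faithful}
gives:

\begin{corollary}
Every epimorphism from $\pi_K$ onto the group of a nontrivial knot is an isomorphism.
\end{corollary}

\begin{corollary}
The group $\pi_K$ embeds in $\SU(2)$.
\end{corollary}

(Curves of characters were used to prove minimality under epimorphisms by Boileau and Boyer
\cite{BB}. Agol \cite[\S3]{Agol} pointed out that faithful $\mathrm{SO}(3)$ representations, which
a conjecture of Chinburg, Reid and Stover \cite{CRS} would provide for all hyperbolic knots, are
useful for ribbon concordance.)

\subsection*{Proof of the main theorem}

The plan is to write down equations for the $\SL_2(\C)$ characters of $\pi_K$, and to show that
their transcendental solutions form a single orbit under $\Aut(\C)$, up to a sign. That orbit
contains a generic deformation of the hyperbolic holonomy, which is faithful. Cutting
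representations along Conway spheres is a standard technique; see \cite{Tillmann} for earlier work
of this kind on the same two knots.

We use the diagrams called $KT_{2,1}$ and $C_{2,1}$ in \cite[\S1.1]{OS}. They are obtained from the
pretzel links $(3,-2,2,-3)$ and $(3,-2,-3,2)$ by inserting a clasp, so each is a ring of three
tangles $T$, $R$, $T'$. Here $T$ consists of two vertical twist columns side by side, with $3$ and
$-2$ crossings, and it is joined to its neighbors along its top and bottom. The clasp $R$ is a
two-crossing column turned sideways. For the Kinoshita--Terasaka knot, $T'$ is the reflection of
$T$ exchanging top and bottom. For the Conway knot, it is this reflection rotated by $180^\circ$ in
the plane of the diagram.

The three tangles lie in wedges of $S^3$, separated by three twice-punctured disks whose common
boundary is the axis of the ring. Put the basepoint on the axis. Each wedge has two faces, which
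give homomorphisms $i_0,i_1$ from the free group $\langle\alpha,\beta\rangle$ to the group of its
tangle. These send $\alpha$ and $\beta$ to meridians and $\alpha\beta$ to the axis.

Given $\rho\co\pi_K\to\SL_2(\C)$, we denote group elements and their images by the same letters.
Let $h$ be the axis, let $t=\tr h$, and let $m$ be the trace of a meridian. The restriction of
$\rho$ to any of the three disks is irreducible exactly when
\[
\Delta:=\tr[\alpha,\beta]-2=(t-2)(t-m^2+2)
\]
is nonzero. Define
\begin{align*}
p(y)&=2-t^2+mty-y^2,\\
\Phi(y)&=y\bigl(m^2-1-p(y)\bigr)-m(t-1)\\
       &=y^3-mty^2+(m^2+t^2-3)y-m(t-1),\\
v(y)&=h+p(y)h^{-1}-my=(t-my)+(p(y)-1)h^{-1}.
\end{align*}
Let $\bar v(y)$ be the adjugate of the matrix $v(y)$, obtained by exchanging $h$ and $h^{-1}$.

\begin{proposition}\label{prop: coordinates}
There are three elements of $\pi_K$ whose traces $x,q,q'$ have the following properties. Write
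$\theta(\rho)=(m,x,q,q')$ and $r=m^2-x-1$.
\begin{enumerate}
\item We have $t=x^2-2+(2-x)m^2$ and $\Phi(q)=\Phi(q')=0$. For $y\in\{q,q'\}$,
\begin{equation}\label{eq: det}
\bigl(m^2-2-p(y)\bigr)\det v(y)=\Delta.
\end{equation}
\item If $\Delta\ne0$, then $\theta(\rho)$ determines $\rho$ up to conjugacy, and
\begin{equation}\label{eq: ring}
v(q)\,\bar v(q')\ \text{ is a nonzero multiple of }\ h-r.
\end{equation}
\item Twisting $\rho$ by the nontrivial homomorphism $\epsilon\co\pi_K\to\{\pm1\}$ changes
$\theta(\rho)$ to $(-m,x,-q,-q')$.
\item If $\rho$ is an irreducible $\SU(2)$ representation, then $\Delta\ne0$ and $m^2\ne4$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $a,c\in\SL_2(\C)$ both have trace $m$, and $p=\tr(ac)$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq: CH}
c^{-1}ac=a^{-1}+pc^{-1}-m(ac)^{-1},\qquad aca^{-1}=c^{-1}+pa^{-1}-m(ac)^{-1}.
\end{equation}
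Call a linear combination $v$ of $1$ and $h$ a \emph{transfer} for a wedge if
$i_1(\gamma)\,v=v\,i_0(\gamma)$ for all $\gamma$. Since $v$ commutes with $h$, it suffices to check
this for one of $\alpha$ and $\beta$. We find a transfer for each wedge.

In $T$, orient all strand ends downward. Let $(a,c)$ and $(c^{-1},b)$ be the Wirtinger generators
at the tops of the two columns, and put $k=ac$ and $w=c^{-1}b$. The generators at the bottoms are
\[
(kaca^{-1}k^{-1},\ kak^{-1})\qquad\text{and}\qquad(w^{-1}c^{-1}w,\ w^{-1}bw).
\]
Joining the columns imposes the single relation $kak^{-1}=w^{-1}cw$. With $j=wk$, this reads
$c=jaj^{-1}$, so the group of $T$ is free on $a$ and $j$. Conjugation by $k^{-1}$ carries $h=kw$,
$i_0(\alpha)$ and $i_1(\alpha)$ to
\[
j,\qquad A=c^{-1}ac,\qquad A'=aca^{-1}.
\]
Let $q=\tr(aj)$. Then $\tr(ac)=m^2-\tr[a,j]=p(q)$, which we abbreviate to $p$. We have
$\tr(a^{-1}j)=\tr(c^{-1}j)=mt-q$ and $\tr((ac)^{-1}j)=pt-mq+t$, so \eqref{eq: CH} gives
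$\tr(Aj)=(m^2-1-p)q$. Since $A^{-1}j$ is a meridian, $\tr(Aj)=mt-m$. Hence $\Phi(q)=0$.

Now take any $a\in\SL_2(\C)$ and $j=\operatorname{diag}(\lambda,\lambda^{-1})$, and write
$j+pj^{-1}-mq=\operatorname{diag}(v_1,v_2)$. By \eqref{eq: CH}, the matrices $A$ and $A'$ have the
same diagonal entries, and
\begin{equation}\label{eq: entries}
\begin{aligned}
A_{12}&=-\lambda a_{12}v_2, &\qquad A_{21}&=-\lambda^{-1}a_{21}v_1,\\
A'_{12}&=-\lambda a_{12}v_1, & A'_{21}&=-\lambda^{-1}a_{21}v_2.
\end{aligned}
\end{equation}
So $j+pj^{-1}-mq$ intertwines $A$ with $A'$, and $\tr[A,j]-2=v_1v_2(\tr[a,j]-2)$. By continuity,
both facts hold for all $j$. Thus $v(q)$ is a transfer for $T$, and \eqref{eq: det} holds.

Define $q'$ in the same way using $T'$, and suppose for the moment that $\Delta\ne0$. Reflection
exchanges $i_0$ and $i_1$, so it inverts the transfer. Rotation in the plane exchanges $i_0$ and
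$i_1$ and composes both with one automorphism inverting $\alpha\beta$. It therefore inverts both
the transfer and $h$, and these changes cancel up to a scalar. So for either knot, $\bar v(q')$ is
a transfer for $T'$.

View $R$ as an upright column with generators $(a,b)$ at the top. Its group is free on $a$ and $b$;
let $x=\tr(ab)$. Its faces are on the left and right, with $i_0(\beta)=a$, $i_1(\beta)=b^{-1}$ and
$h=aba^{-1}b^{-1}$. Taking the trace of $h$ gives the formula for $t$, which completes (1).
Subtracting the identities \eqref{eq: CH}, with $c=b^{-1}$, gives
\[
b^{-1}h^{-1}-h^{-1}a=ab^{-1}a^{-1}-bab^{-1}=r(b^{-1}-a).
\]
So $h^{-1}-r$ is a transfer for $R$. For a clasp of the other handedness it is $h-r$, and in that
case we exchange the names $q$ and $q'$.

If $\Delta\ne0$, the three transfers are invertible, and their product is scalar by Schur's lemma.
This proves \eqref{eq: ring}. Also, the restriction of $\rho$ to each wedge is an irreducible
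representation of a free group of rank two, whose character is determined by $\theta(\rho)$. These
restrictions are glued along irreducible ones, so they determine $\rho$ up to conjugacy. This
proves (2), and (3) is clear from the definitions.

For (4), note that $m^2=4$ would make every meridian central. Suppose $\Delta=0$, so that each disk
has abelian image. If $h=\pm1$, then $c=a$ and $A=A'=a$. The images of $T$ and $T'$ then lie in the
group generated by $-1$ and a meridian of their common face. If $h\ne\pm1$, diagonalize $j$. Then
$A$ and $A'$ are diagonal, so by \eqref{eq: entries} either $a$ is diagonal or $v(q)=0$. The latter
means $p(q)=1$ and $t=mq$. Together with $\Phi(q)=0$, this gives $q^2=1$ and $m=2q$, which we have
excluded. So $T$, and likewise $T'$, maps into the maximal torus containing $h$. The group of $R$
is generated by those of its faces, so in both cases $\rho$ is abelian, a contradiction.
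\end{proof}

Next we turn \eqref{eq: ring} into a polynomial equation. Suppose that $q,q',s$ are the three roots
of $\Phi$, and put $z=m^2-2$. Then $1-p(q)=q's-z$ and $1-p(q')=qs-z$. Expanding, and eliminating
symmetric functions of $q,q'$ by means of the coefficients of $\Phi$, we obtain
\[
2\,v(q)\,\bar v(q')=(t-2)\,Q+(q'-q)\,P\,(h-h^{-1}),
\]
where
\begin{align*}
P&=ms^2-(m^2-1)ts+mz,\\
Q&=m(s+m)-(t+2)\bigl((m^2-1)s^2-mzts+(m^2-1)z\bigr).
\end{align*}
On the other hand, $t-2=(2-x)(r-1)$ and $2(h-r)=-x(r-1)+(h-h^{-1})$. So if $h$ is not scalar and
$r\ne1$, then $v(q)\bar v(q')$ is a multiple of $h-r$ exactly when
\begin{equation}\label{eq: E}
E:=(2-x)\,Q-x(q-q')\,P=0.
\end{equation}
The multiple is nonzero exactly when $(q-q')P\ne0$.

Let $Z\subset\C^4$ be the set of $(m,x,q,q')$ such that $q$, $q'$ and $s=mt-q-q'$ are the three
roots of $\Phi$, and $E=0$. It is defined over $\Q$ and is preserved by the sign change in
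Proposition \ref{prop: coordinates}(3), which we also call $\epsilon$. If $\Delta\ne0$, then
\eqref{eq: ring} forces $q\ne q'$, so $\theta(\rho)$ lies in $Z$ and has $(q-q')P\ne0$. We say that
$\rho$ is \emph{generic} if $\Delta\ne0$, $m^2\ne4$, and some coordinate of $\theta(\rho)$ is
transcendental. Let $\Q(\theta)$ be the field generated by these coordinates.

The next estimate will be applied with three different absolute values.

\begin{proposition}\label{prop: bounded}
Let $\rho$ be generic, and let $|\cdot|$ be a non-archimedean absolute value on $\Q(\theta)$ with
$|x-1|=|x-2|=1$. Then $|m|\le1$.
\end{proposition}

\begin{proof}
Extend the absolute value to the algebraic closure, and suppose that $\mu=|m|>1$. Both
$t=(2-x)m^2+x^2-2$ and $t-m^2+2=(1-x)m^2+x^2$ have absolute value $\mu^2$, so $|\Delta|=\mu^4$. Let
$\lambda$ be the eigenvalue of $h$ with $|\lambda|=\mu^2$. Then
$|\lambda-r|=|\lambda^{-1}-r|=\mu^2$. For $y\in\{q,q'\}$ and $p=p(y)$, the eigenvalues of $v(y)$
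are
\[
v_1=(t-my)+(p-1)\lambda^{-1},\qquad v_2=(t-my)+(p-1)\lambda.
\]
By \eqref{eq: ring}, the number $|v_1/v_2|$ is the same for $y=q$ and $y=q'$. The Newton polygon of
$\Phi$ shows that its three roots have absolute values $\mu^{-1}$, $\mu$ and $\mu^3$. We estimate
$|v_1/v_2|$ in each case.

If $|y|=\mu^{-1}$, then $|p|=\mu^4$ and $|v_2|=\mu^6$. By \eqref{eq: det}, $|v_1v_2|=1$. So
$|v_1/v_2|=\mu^{-12}$.

If $|y|=\mu^3$, then $|y-mt|\le\mu$, and $p=m^2-1-m(t-1)/y$ satisfies $|p-m^2|\le1$. Hence
$|v_1|=\mu^4$ and $|v_2|\le\mu^2$. So $|v_1/v_2|\ge\mu^2$.

If $|y|=\mu$, then $my/t\equiv1$, where $\equiv$ means equality in the residue field. The formula
$p=m^2-1-m(t-1)/y$ gives $|p|<\mu^2$, so $|v_1v_2|=\mu^2$ by \eqref{eq: det}. Moreover,
\[
t-my=\frac{2-p-y^2}{t}\equiv x-2,\qquad
p-1=-2-\frac my\,(t-my-1)\equiv\frac{x-1}{2-x}.
\]
Hence $|v_2|=\mu^2$, and $|v_1/v_2|=\mu^{-2}$.

The three values are different, which contradicts $q\ne q'$.
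\end{proof}

\begin{proposition}\label{prop: orbit}
If $\rho$ and $\rho'$ are generic, then there is $\phi\in\Aut(\C)$ such that $\rho'$ is conjugate
to $\phi\circ\rho$ or to its twist by $\epsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Q(\theta)$ is algebraic over $\Q(m)$.} Let $F$ be the algebraic closure of $\Q(m)$.
It suffices to show that $x\in F$. If not, then $t$ is transcendental over $F$. We have
\[
t^{-3}\Phi(ty)\equiv y(y^2-my+1)\pmod{t^{-1}},
\]
and the right side has simple roots because $m^2\ne4$. By Hensel's lemma, $\Phi$ splits over
$F((t^{-1}))$. Equation \eqref{eq: E} says that $x\,(Q+(q-q')P)=2Q$, and the coefficient of $x$ is
nonzero because $(q-q')P\ne0$. So $x\in F((t^{-1}))$. This is impossible, since $t$ is a quadratic
polynomial in $x$ over $F$ and has a pole of odd order. It follows that $m$ is transcendental.

\emph{Step 2: $x$ is transcendental.} Otherwise, apply Proposition \ref{prop: bounded} to an
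absolute value that is trivial on algebraic numbers and has $|m|>1$. This gives $x\in\{1,2\}$, and
$t\ne2$ leaves only $x=1$. Since $q$ and $q'$ are integral over $\Q[m]$, we may specialize to
$m=0$. There $t=-1$ and $\Phi(y)=y^3-2y$, and \eqref{eq: E} becomes $s^2-2+s(q-q')=0$. No ordering
of the roots $0,\pm\sqrt2$ satisfies this.

\emph{Step 3: the set $Z_0=Z\cap\{x=0,\ m\ne0\}$ consists of smooth points of $Z$, and it is a
single orbit under $\Aut(\C)$ and $\epsilon$.} On this set, $t=2m^2-2$. Put $s=m\sigma$. The
equations $\Phi(s)=0$ and $E=0$ become
\begin{align*}
\Phi_0&:=(t+2)\sigma^3-t(t+2)\sigma^2+(2t^2+t-4)\sigma-2(t-1)=0,\\
Q_0&:=t(t+2)\sigma^2-(t^3-4t+2)\sigma+t^2-2t-2=0.
\end{align*}
They have no common solution with $t=0$. Once $t$ is inverted, they generate the same ideal as
\begin{align*}
Q_1:=Q_0+\tfrac12(t\Phi_0-\sigma Q_0)&=\sigma^2+(3t-1)\sigma-(t+2),\\
Q_0-t(t+2)Q_1&=U-V\sigma,
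\end{align*}
where $U=t^3+5t^2+2t-2$ and $V=4t^3+5t^2-6t+2$. We compute
\[
U^2+(3t-1)UV-(t+2)V^2=-t\,f(t),
\]
where
\[
f(t)=4t^6-9t^4-14t^3-38t^2+44t-8.
\]
Modulo $7$, the factorization of $f$ into irreducibles is
\[
4(t-1)(t^5+t^4+4t^3+4t^2+5t+2),
\]
while modulo $5$ it has no root. So $f$ is irreducible over $\Q$. In particular it is prime to $V$,
and our equations cut out the reduced scheme $\{f(t)=0,\ \sigma=U/V\}$.

Since $f(2)<0<f(3)$, there is a real root $t\in(2,3)$. For this root, $m$ and $s$ are real. The
discriminant of the derivative $\Phi'$ is $2(t-4)(t^2-3)<0$, so $q$ and $q'$ are distinct complex
conjugates. A point of $Z_0$ amounts to a root of $f$, a sign for $m$, and an ordering of the two
remaining roots of $\Phi$. Automorphisms of $\C$ permute the roots of $f$ transitively, $\epsilon$
changes the sign of $m$, and over our real root complex conjugation changes the ordering. So $Z_0$
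is a single orbit.

It follows that $\Phi$ has simple roots at every point of $Z_0$. Near such a point, the roots are
analytic functions of $(m,x)$, and $Z$ is the plane curve $E=0$. The restriction of $E$ to $x=0$
has a simple zero, so this curve is smooth.

\emph{Step 4: the branches of $Z$ at $m=x=0$.} Here $t=-2$ and $\Phi(y)=y^3+y$. The six orderings
of the roots $0,\pm i$ give six points of $Z$, and near each of them $Z$ is again a plane curve in
the coordinates $(m,x)$. Note that $t+2=x^2+(2-x)m^2$. At the four points with $s=\pm i$, the
linear part of $E$ is $2s\,(m+(q-q')x)$, so there is one branch through each. At the two points
with $s=0$, the lowest order terms of $s$, $P$ and $Q$ are $-3m$, $4m$ and $-6m^2-2x^2$. So the
lowest order part of $E$ is
\[
-4(x\mp im)(x\pm3im),
\]
and there are two smooth branches through each. This makes eight branches in all.

Six of them lie in $\{\Delta=0\}$. To see this, put $m=M+M^{-1}$ and $x=M^2+1$, with $M$ near
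$\pm i$. Then $t=m^2-2$ and $r=M^{-2}$, and the roots of $\Phi$ are $M$, $M^{-1}$ and $m(m^2-3)$.
Substituting the eigenvalue $M^{-2}$ for $h$ annihilates each of $h-r$, $v(M)$ and
$\bar v(M^{-1})$. So $E=0$ whenever $q=M$ or $q'=M^{-1}$. This gives one branch through each of the
six points, tangent to $x=\pm im$.

The other two branches are tangent to $x=\mp3im$ and are exchanged by $\epsilon$. On both of them,
$m^2$ is given by the same power series
\begin{equation}\label{eq: ninth}
m^2=-\tfrac19x^2+\cdots.
\end{equation}

\emph{Step 5: conclusion.} Let $Y\subset Z$ be the Zariski closure of $\theta(\rho)$ over $\Q$. By
Steps 1 and 2, it is a curve irreducible over $\Q$, and $\Q(\theta)$ is finite over $\Q(x)$. We
claim that $Y$ meets $Z_0$.

Consider the embeddings of $\Q(\theta)$ over $\Q(x)$ into the field of complex Puiseux series in
$x$. By Proposition \ref{prop: bounded}, the image of $m$ has no negative powers of $x$, and hence
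neither do the images of $q$ and $q'$. So each embedding parametrizes a branch of $Y$ centered at a
point with $x=0$.

Suppose that $Y$ misses $Z_0$. Then all these centers have $m=0$. Since $\Delta\ne0$, Step 4 shows
that every embedding sends $m^2$ to the series \eqref{eq: ninth}. Therefore $m^2=g(x)$ for some
$g\in\Q(x)$. Let $\C_3$ be the completed algebraic closure of $\Q_3$, and let $x_0\in\C_3$ be
transcendental over $\Q$ with $|x_0|<1$. Embed $\Q(\theta)$ in $\C_3$ with $x\mapsto x_0$.
Proposition \ref{prop: bounded} gives $|g(x_0)|\le1$. Such $x_0$ are dense in the open unit disk,
so $g$ has no poles there and is bounded by $1$. By Cauchy's inequalities, its Taylor coefficients
are $3$-adic integers. This contradicts \eqref{eq: ninth} and proves the claim.

The curve $Y'$ associated to $\rho'$ also meets $Z_0$. By Step 3, it shares a smooth point of $Z$
with $Y$ or with $\epsilon Y$, so it equals one of them. Any two non-algebraic points of a curve
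irreducible over $\Q$ differ by an automorphism of $\C$. The result now follows from parts (2) and
(3) of Proposition \ref{prop: coordinates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: faithful}]
The knot $K$ is hyperbolic; see, for instance, \cite{DFJ}. Its holonomy lifts to a representation
$\rho_0\co\pi_K\to\SL_2(\C)$, which lies on an irreducible component $\mathcal R$ of the
representation variety on which $m$ is not constant \cite{Thurston, CS}. By \eqref{eq: KM} and
Proposition \ref{prop: coordinates}(4), the image in $\pi_K$ of the group of a punctured disk is
nonabelian. A nonabelian torsion-free Kleinian group fixes no point of the sphere at infinity, so
$\Delta(\rho_0)\ne0$.

Thus each of the following conditions defines a proper subvariety of $\mathcal R$: that $\Delta=0$,
that $m$ equals a given algebraic number, and that a given nontrivial element of $\pi_K$ maps to
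$\pm1$. There are countably many such conditions, so some $\rho_1\in\mathcal R$ satisfies none of
them. This $\rho_1$ is generic, and it remains faithful after twisting by $\epsilon$ or applying an
automorphism of $\C$.

Let $\rho$ be an irreducible $\SU(2)$ representation whose character takes a transcendental value.
By Proposition \ref{prop: coordinates}(4), it has $\Delta\ne0$ and $m^2\ne4$. If $\theta(\rho)$
were algebraic, then Proposition \ref{prop: coordinates}(2) would show that the character of $\rho$
is fixed by $\Aut(\C/\bar\Q)$, and hence algebraic. So $\rho$ is generic. Comparing it with
$\rho_1$ by Proposition \ref{prop: orbit} shows that it is faithful.

Finally, the irreducible $\SU(2)$ characters of a finitely generated group form a semialgebraic
set. If this set is infinite, then it is uncountable, so it contains a character with a
transcendental value. By what we just proved, this cannot happen for a proper quotient of $\pi_K$.
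\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $W$ be the exterior of a ribbon concordance from a nontrivial knot $J$ to $K$. By
\cite[Lemma 3.1]{Gordon}, the map $\pi_K\to\pi_1(W)$ is surjective and the map $\pi_J\to\pi_1(W)$
is injective. The group $\pi_1(W)$ is obtained from $\pi_J$ by adding equally many generators and
relations, with a unimodular matrix of exponent sums. Gerstenhaber and Rothaus \cite{GR} proved
that such a system of equations can be solved in any compact connected Lie group. So every $\SU(2)$
representation of $\pi_J$ extends to $\pi_1(W)$; see also \cite[Proposition 2.1]{DLVW}.

By \eqref{eq: KM}, the group $\pi_1(W)$ therefore has infinitely many conjugacy classes of
irreducible $\SU(2)$ representations. By Theorem \ref{thm: faithful}, the map $\pi_K\to\pi_1(W)$ is
an isomorphism. We finish as Gordon does in \cite[Lemma 3.2]{Gordon}. The resulting injection
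$\pi_J\to\pi_K$ takes meridian to meridian and longitude to longitude. By Waldhausen's theorem
\cite{Waldhausen}, it is induced by a covering map of knot exteriors. This covering has degree one
on the boundary, so it is a homeomorphism preserving the meridian and longitude. Hence $J=K$.
\end{proof}

\end{document}
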